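\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\centerline{\bfseries Talagrand's convolution bound fails for the quantum biased coin}
\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{{\bf Abstract}}

\vskip .1in

We show that the quantum analogue of Talagrand's convolution conjecture is
false for every invertible channel with a faithful non-tracial invariant
state: uniformly over tensor powers, Markov's inequality is sharp up to a
constant factor at every level. On the Boolean cube, Talagrand's gain
disappears when the noise parameter varies over any interval, and the noise
maximal operator has weak type $(1,1)$ constant exactly one on increasing
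functions.

\section{Introduction}

Denote by $T_\rho$ the noise operator on $\{-1,1\}^n$ and by $\mu$ the
uniform measure. Talagrand \cite{Talagrand} conjectured that for $0<\rho<1$
every probability density $f$ satisfies
\begin{equation}\label{eq:talagrand}
\eta\,\mu(T_\rho f>\eta)\leq\frac{C_\rho}{\sqrt{\log\eta}},\qquad\eta>1,
\end{equation}
with $C_\rho$ independent of $n$. The Gaussian version was treated in
\cite{BallEtAl,EldanLee,Lehec}. After the work of Chen \cite{Chen} and of
Xiang and Zhang \cite{XiangZhang}, the conjecture was proved by Lu, Guo and
Fang \cite{LuGuoFang}, and Shaposhnikov \cite{Shaposhnikov} found a short
martingale proof. Marsh \cite{Marsh} extended \eqref{eq:talagrand} to tensor
powers of every irreducible finite Markov semigroup, whatever its stationary
law.

Our main result is that this general statement has no quantum counterpart.
Let $\Lambda$ be a quantum channel, that is, a completely positive trace
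preserving map of $M_d(\mathbb C)$, and let $\sigma>0$ be a density matrix
with $\Lambda\sigma=\sigma$. Write $\{A>B\}$ for the projection onto the
positive spectral subspace of $A-B$, and put
\[
\psi(\eta):=\sup_{n,\omega}\ \eta\,
\tr\bigl(\sigma^{\otimes n}\{\Lambda^{\otimes n}\omega>\eta\sigma^{\otimes n}\}\bigr),
\]
where $\omega$ runs over the states on $(\mathbb C^d)^{\otimes n}$. Markov's
inequality gives $\psi\leq1$, and the analogue of \eqref{eq:talagrand} would
be $\psi(\eta)\leq C/\sqrt{\log\eta}$. We prove in
Theorem~\ref{thm:quantum} that
\[
\psi(\eta)>0.3\quad\text{for all }\eta>1,
\qquad \liminf_{\eta\to\infty}\psi(\eta)\geq e^{-1},
\]
as soon as $\Lambda$ is invertible as a linear map and $\sigma\neq I/d$.
This covers every quantum Markov semigroup with such an invariant state, at
every time. The simplest example is the quantum biased coin
\[
\Lambda X=\rho X+(1-\rho)\tr(X)\sigma,\qquad
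\sigma=\operatorname{diag}(p,1-p),\quad 0<p<1,\quad p\neq\tfrac12.
\]
Its tensor powers are uniformly hypercontractive \cite{BeigiDattaRouze},
and on diagonal matrices they satisfy \eqref{eq:talagrand} by \cite{Marsh}.
Our inputs can be taken separable. Their outputs commute with
$\sigma^{\otimes n}$, so the result does not depend on which quantum
likelihood ratio is used.

We also ask whether \eqref{eq:talagrand} holds with $\sup_\rho T_\rho f$ in
place of $T_\rho f$. Theorem~\ref{thm:boolean} shows that it does not, however
short the range of $\rho$, and identifies the sharp bound for increasing $f$.
The upper bound extends an inequality of Ming, Ramdas, Shen, Wang and
Waudby-Smith \cite{MingEtAl}, which corresponds to product functions.

We fall short of two stronger statements. We do not decide the quantum
conjecture for $\sigma=I/d$. We also do not obtain a dimension-free weak
type bound for $\sup_\rho T_\rho f$ without monotonicity; for general $f$ we
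only prove a bound of order $\log n$. For the Euclidean heat semigroup the
order $\log n$ is due to Spector and Stockdale \cite{SpectorStockdale}, and
it was improved to $\log\log n$ in \cite{WangEtAl}.

\section{Quantum case}

Throughout this section $\Lambda$ is invertible and $\sigma\neq I/d$. Choose
orthonormal eigenvectors $u,v$ of $\sigma$ with eigenvalues $p>q$, and let
$\lambda>0$ be the least eigenvalue of $\sigma$. Set
\[
Y:=\Lambda^{-1}\bigl(|v\rangle\langle u|\bigr).
\]
Since $\Lambda$ preserves traces and adjoints, $\tr Y=0$ and
$\Lambda Y^*=|u\rangle\langle v|$. Fix an integer
\[
M\geq\max\bigl\{4\|Y\|^2/\lambda^2,\ 2/q\bigr\}.
\]
For $k\geq1$ define
\[
m:=M^k,\qquad n:=km,\qquad r:=(q/p)^k,\qquad w:=\frac1{mq^k}\leq2^{-k}.
\]
We regard the $n$ sites as $m$ blocks of length $k$.

\emph{Plan of the proof.} A sufficiently weak perturbation of
$\sigma^{\otimes k}$ is still the output of $\Lambda^{\otimes k}$ on some
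state. We place in each block a weak coherence between $u^{\otimes k}$ and
$v^{\otimes k}$, with a common random phase. The likelihood ratio $F$ of the
output then splits into the matrices
\[
K(S,S')=w^{|S\setminus S'|},\qquad S,S'\subset\{1,\ldots,a+b\},\quad |S|=|S'|=b,
\]
where typically $b\approx1/w$ and $b/a\approx r$. By
Lemma~\ref{lem:slice}, a proportion $\approx r$ of the eigenvalues of $K$
are at least $\approx1/(er)$. Markov's inequality is therefore attained up
to the factor $e$ at the level $1/(er)$, which tends to infinity with $k$.
A mixture of independent copies moves this level to any prescribed $\eta$.

The construction is suggested by quantum local asymptotic normality
\cite{GutaKahn}: weak coherences in many copies of a state behave like the
displacement of a thermal oscillator. Here the oscillator has Boltzmann
factor $r$, so one excitation multiplies the likelihood ratio by about
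$1/r$. No limit theorem of this kind is needed below. The first lemma uses
the classical commutation relation for inclusion matrices.

\begin{lemma}\label{lem:slice}
Let $a\geq b\geq1$ and $0<w<1$. Then $K$ is positive semidefinite, and a
proportion at least $b/(a+1)$ of its eigenvalues, counted with multiplicity,
exceed $w(1-w)^b(a-b)$.
\end{lemma}

\begin{proof}
By the binomial formula,
\[
K(S,S')=w^{b-|S\cap S'|}
=\sum_{R}(1-w)^{|R|}w^{b-|R|}\,1_{\{R\subset S\}}1_{\{R\subset S'\}}.
\]
Each term is a positive semidefinite matrix. Let $U_j(S,R)=1_{\{R\subset S\}}$,
where $|S|=j$ and $|R|=j-1$, and let $U_0=0$. Keeping the terms with
$|R|=b-1$ gives
\[
K\geq w(1-w)^{b-1}U_bU_b^*.
\]
The matrices $U_b^*U_b$ and $U_{b-1}U_{b-1}^*$ are indexed by the sets of size
$b-1$. Both have the off-diagonal entry $1$ when the two sets differ by one
exchange, and $0$ otherwise. Their diagonal entries are $a+1$ and $b-1$,
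respectively. Hence
\[
U_b^*U_b=(a-b+2)I+U_{b-1}U_{b-1}^*\geq(a-b+2)I.
\]
It follows that $U_bU_b^*$ has $\binom{a+b}{b-1}$ eigenvalues not smaller than
$a-b+2$. Since $\binom{a+b}{b-1}/\binom{a+b}{b}=b/(a+1)$, the min--max
principle gives the claim.
\end{proof}

\begin{lemma}\label{lem:output}
There is a state $\omega_k$ on $n$ sites such that
\[
\Lambda^{\otimes n}\omega_k=\sigma^{\otimes n}F_k,
\]
where $F_k\geq0$ commutes with $\sigma^{\otimes n}$. The spectral
distribution of $F_k$ in the state $\sigma^{\otimes n}$ is that of a uniformly
chosen eigenvalue of $K$, where $(a,b)$ are the numbers of occurrences of two
disjoint outcomes, of probabilities $p^k$ and $q^k$, in $m$ independent trials.
\end{lemma}

\begin{proof}
Put $\Sigma:=\sigma^{\otimes k}$ and
\[
\xi_\theta:=\Sigma+\sqrt{wp^kq^k}\,
\bigl(e^{i\theta}Y^{\otimes k}+e^{-i\theta}(Y^*)^{\otimes k}\bigr).
\]
The second term is Hermitian and traceless. Since $wp^kq^k\leq1/m$, its norm
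is at most $2\|Y\|^kM^{-k/2}\leq\lambda^k$. Thus $\xi_\theta$ is a state, and
so is
\[
\omega_k:=\frac1{2\pi}\int_0^{2\pi}\xi_\theta^{\otimes m}\,d\theta.
\]
Extend $e_0:=u^{\otimes k}$ and $e_1:=v^{\otimes k}$ to an orthonormal
eigenbasis $e_0,e_1,e_2,\ldots$ of $\Sigma$. Then
\[
\Lambda^{\otimes k}\xi_\theta=\Sigma^{1/2}N_\theta\Sigma^{1/2},\qquad
N_\theta:=I+\sqrt w\,\bigl(e^{i\theta}|e_1\rangle\langle e_0|
+e^{-i\theta}|e_0\rangle\langle e_1|\bigr).
\]
Consequently,
\[
\Lambda^{\otimes n}\omega_k
=(\sigma^{\otimes n})^{1/2}F_k(\sigma^{\otimes n})^{1/2},\qquad
F_k:=\frac1{2\pi}\int_0^{2\pi}N_\theta^{\otimes m}\,d\theta\geq0.
\]

Index the product basis by words of length $m$ in the letters
$0,1,2,\ldots$. Call two words equivalent if they carry the same letters
$\geq2$ at the same positions and contain equally many letters $1$. The
entry of $F_k$ between inequivalent words vanishes: either it already
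vanishes for $N_\theta^{\otimes m}$, or it contains a nonzero power of
$e^{i\theta}$.

Consider a class whose words have $a$ letters $0$ and $b$ letters $1$, and
identify a word with the set $S$ of positions of the letter $1$. Two words
$S,S'$ differ at $2|S\setminus S'|$ positions, each contributing a factor
$\sqrt w$, and the phases cancel. So the corresponding block of $F_k$ is $K$.
On this block $\sigma^{\otimes n}$ is a multiple of the identity, which proves
the commutation. Finally, the weight of a class is its probability when the
letters are drawn independently according to the eigenvalues of $\Sigma$.
\end{proof}

\begin{corollary}\label{cor:level}
For $0<c<1$, set
\[
\pi_k:=\tr\Bigl(\sigma^{\otimes n}\Bigl\{F_k>\frac{c}{er}I\Bigr\}\Bigr).
\]
Then $\liminf_{k\to\infty}\pi_k/r\geq1$.
\end{corollary}

\begin{proof}
We have $mp^k\geq mq^k\geq2^k$. By Chebyshev's inequality, $a/(mp^k)$ and
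$b/(mq^k)$ tend to $1$ in probability. As $r\to0$ and $w\to0$, it follows that
\[
r\,w(1-w)^b(a-b)\to e^{-1},\qquad \frac{b}{r(a+1)}\to1
\]
in probability. In particular, for each $\varepsilon>0$, with probability
tending to one we have simultaneously
\[
a\geq b\geq1,\qquad w(1-w)^b(a-b)>\frac c{er},\qquad
\frac b{a+1}\geq(1-\varepsilon)r.
\]
Lemmas~\ref{lem:slice} and~\ref{lem:output} now give
$\pi_k\geq(1-o(1))(1-\varepsilon)r$.
\end{proof}

\begin{theorem}\label{thm:quantum}
Let $\Lambda$ be a quantum channel on $M_d(\mathbb C)$ which is invertible as
a linear map and fixes a faithful state $\sigma\neq I/d$. Then for every
$\eta>1$,
\[
\psi(\eta)\geq\eta\bigl(1-e^{-1/(e\eta)}\bigr).
\]
This remains true if the supremum is restricted to states whose output
commutes with $\sigma^{\otimes n}$.
\end{theorem}

\begin{proof}
Fix $0<c<1$ and take $k$ so large that $D:=\lfloor c/(er\eta)\rfloor\geq1$. On
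$nD$ sites consider the state
\[
\omega:=\frac1D\sum_{l=1}^D
\sigma^{\otimes n(l-1)}\otimes\omega_k\otimes\sigma^{\otimes n(D-l)}.
\]
Its output is $\sigma^{\otimes nD}F$, where $F=D^{-1}\sum_lF^{(l)}$ and $F^{(l)}$
is $F_k$ acting on the $l$-th group of $n$ sites. These operators commute
with each other and with $\sigma^{\otimes nD}$. In a common eigenbasis the
$F^{(l)}$ are independent nonnegative random variables, and
\[
\{\Lambda^{\otimes nD}\omega>\eta\sigma^{\otimes nD}\}=\{F>\eta I\}.
\]
If one of the $F^{(l)}$ exceeds $c/(er)\geq D\eta$, then $F>\eta$. Therefore
\[
\psi(\eta)\geq\eta\bigl(1-(1-\pi_k)^D\bigr)\geq\eta\bigl(1-e^{-D\pi_k}\bigr).
\]
Corollary~\ref{cor:level} gives $\liminf_kD\pi_k\geq c/(e\eta)$. It remains to
let $k\to\infty$ and then $c\uparrow1$.
\end{proof}

The lower bound increases with $\eta$, from $1-e^{-1/e}>0.3$ to $e^{-1}$.

\begin{remark}
The failure occurs in polynomial dimension: the levels $\eta_k=c/(er)$ of
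Corollary~\ref{cor:level} satisfy $n=kM^k\leq\eta_k^C$ for large $k$, with
$C=C(\Lambda,\sigma)$.

It also requires no entanglement. Write $Y=Y_1+iY_2$ with $Y_1,Y_2$ Hermitian
and traceless, and fix $\varepsilon>0$ such that $\sigma\pm\varepsilon Y_j\geq0$.
The operator $\Sigma\pm\varepsilon^kY_{j_1}\otimes\cdots\otimes Y_{j_k}$ is the
average of the product states $\bigotimes_i(\sigma+s_i\varepsilon Y_{j_i})$ over
the signs with $\prod_is_i=\pm1$. If $M\geq16/\varepsilon^2$, then $\xi_\theta$ is
a convex combination of these operators, so the inputs above are separable.
\end{remark}

\begin{remark}
The inequality \eqref{eq:talagrand} also fails for matrix-valued functions
on the unbiased cube. The positive matrix $f(x)=(x_ix_j)_{i,j\leq n}$ has mean
$I$, while
\[
T_\rho f(x)=\rho^2f(x)+(1-\rho^2)I
\]
has, for every $x$, one eigenvalue out of $n$ above $\eta=\rho^2n$. Thus $\eta$
times the normalized trace of the level set equals $\rho^2$. Hence the
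remaining case $\sigma=I/d$ cannot be proved by an argument that tolerates a
noiseless auxiliary system. A similar obstruction for hypercontractivity was
found in \cite{BardetRouze}.
\end{remark}

\section{Boolean case}

For $0\leq\alpha<\beta\leq1$ and a function $f\geq0$ on the cube, put
\[
T^*_{\alpha,\beta}f:=\sup_{\alpha\leq\rho\leq\beta}T_\rho f.
\]
We write $\mathbb E$ and $\|\cdot\|_2$ for the mean and the $L^2$ norm under $\mu$.

\emph{Plan of the proof.} If $f$ and a set $D$ are increasing, then noise can
only decrease the mass of $f$ in $D$. This is enough to run the proof of
Doob's inequality in the noise parameter. For the converse we use products
of weak perturbations living on blocks of very different lengths. As
$\rho\uparrow\beta$ they are switched on one after another, and
\[
\bigl(T_{\rho_l}f\bigr)_{l\leq J}\approx
\bigl(e^{W_{l\theta^2}-l\theta^2/2}\bigr)_{l\leq J}
\]
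in distribution, where $W$ is a Brownian motion. This martingale saturates
Doob's inequality.

The first lemma combines the condition on jumps from Harris's correlation
inequality \cite{Harris} with the demimartingale argument of Newman and
Wright \cite{NewmanWright}. Demimartingales are also the tool of
\cite{MingEtAl}.

\begin{lemma}\label{lem:monotone}
Let $(P_t)$ be the semigroup of a Markov chain on a finite partially ordered
set, reversible with respect to a probability measure $\pi$. Suppose that
$P_t$ preserves increasing functions and that all jumps are between
comparable states. Then for increasing $f\geq0$ and $\eta>0$,
\[
\eta\,\pi\Bigl(\sup_{t\geq0}P_tf>\eta\Bigr)\leq\int f\,d\pi.
\]
\end{lemma}

\begin{proof}
Let $\kappa(x,y)$ be the jump rates. For an increasing set $D$,
\[
\frac d{dt}\int_DP_tf\,d\pi
=-\frac12\sum_{x,y}\pi(x)\kappa(x,y)
\bigl(1_D(y)-1_D(x)\bigr)\bigl(P_tf(y)-P_tf(x)\bigr)\leq0,
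\]
since the two differences have the same sign whenever $x$ and $y$ are
comparable. Take $0\leq t_1<\cdots<t_N$ and put $f_j:=P_{t_j}f$. The sets
$D_j:=\bigcup_{i\geq j}\{f_i>\eta\}$ are increasing; let $D_{N+1}:=\varnothing$
and $f_{N+1}:=0$. On $D_j\setminus D_{j+1}$ we have $f_j>\eta$, whence
\[
\begin{aligned}
\int_{D_j}f_j\,d\pi
&\geq\eta\,\pi(D_j\setminus D_{j+1})+\int_{D_{j+1}}f_j\,d\pi\\
&\geq\eta\,\pi(D_j\setminus D_{j+1})+\int_{D_{j+1}}f_{j+1}\,d\pi.
\end{aligned}
\]
Summation gives $\eta\pi(D_1)\leq\int f\,d\pi$. By continuity in $t$, the claim
follows on exhausting the rational times.
\end{proof}

The lemma applies to $P_t=T_{e^{-t}}$. It applies equally to the refresh
semigroup on any finite product of totally ordered probability spaces, and
to the heat-bath dynamics of a finite ferromagnetic Ising model at any
temperature.

On $\{-1,1\}^k$ define
\[
H^k_\rho(x):=\frac{\prod_{i=1}^k(1+\rho x_i)-1}{\sqrt{(1+\beta^2)^k-1}}.
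\]
Then $H^k_1$ is increasing, $T_\rho H^k_1=H^k_\rho$, $\mathbb EH^k_\rho=0$ and
$\|H^k_\beta\|_2=1$.

\begin{lemma}\label{lem:ladder}
For every $J\geq1$ and $\delta>0$ there are integers $k_1,\ldots,k_J$ and numbers
$\alpha<\rho_1<\cdots<\rho_J<\beta$ such that
\[
\bigl\|H^{k_j}_{\rho_l}-1_{\{j\leq l\}}H^{k_j}_\beta\bigr\|_2\leq\delta,
\qquad 1\leq j,l\leq J.
\]
\end{lemma}

\begin{proof}
For fixed $k$, $H^k_\rho\to H^k_\beta$ as $\rho\uparrow\beta$. For fixed $\rho<\beta$,
\[
\|H^k_\rho\|_2^2=\frac{(1+\rho^2)^k-1}{(1+\beta^2)^k-1}\to0,\qquad k\to\infty.
\]
At step $l$, choose $k_l$ so that $\|H^{k_l}_{\rho_i}\|_2\leq\delta$ for all $i<l$.
Then choose $\rho_l$ so close to $\beta$ that
$\|H^{k_j}_{\rho_l}-H^{k_j}_\beta\|_2\leq\delta$ for all $j\leq l$.
\end{proof}

\begin{theorem}\label{thm:boolean}
For all $0\leq\alpha<\beta\leq1$ and $\eta>1$,
\[
\sup_{n,f}\ \eta\,\mu\bigl(T^*_{\alpha,\beta}f>\eta\bigr)=1,
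\]
where $f$ runs over the increasing probability densities on $\{-1,1\}^n$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:monotone} gives the upper bound. Fix $\theta>0$, $J$ and $\delta$,
and take $k_j,\rho_l$ from Lemma~\ref{lem:ladder}. Let $x^{j,i}$, for $j\leq J$ and
$i\leq m$, be disjoint blocks of coordinates, of length $k_j$. For large $m$,
\[
f(x):=\prod_{j=1}^J\prod_{i=1}^m
\Bigl(1+\frac\theta{\sqrt m}H_1^{k_j}(x^{j,i})\Bigr)
\]
is an increasing probability density, and $T_\rho f$ is the same product with
$H_\rho$ in place of $H_1$. Expand the logarithm to second order. The central
limit theorem and the law of large numbers show that, as $m\to\infty$,
\[
(\log T_{\rho_l}f)_{l\leq J}\ \Longrightarrow\
\Bigl(\sum_{j=1}^J\bigl(\theta G_{j,l}-\tfrac12\theta^2\operatorname{Var}G_{j,l}\bigr)\Bigr)_{l\leq J}.
\]
Here the vectors $(G_{j,l})_l$ are independent centered Gaussian vectors with
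the covariances of $(H^{k_j}_{\rho_l})_l$. As $\delta\to0$, these covariances tend
to $1_{\{j\leq l\}}1_{\{j\leq l'\}}$, so the right-hand side converges in law to
$(W_{l\theta^2}-l\theta^2/2)_{l\leq J}$. By the portmanteau theorem, the supremum
in the statement is at least
\[
\eta\,\mathbb P\Bigl(\max_{l\leq J}\bigl(W_{l\theta^2}-l\theta^2/2\bigr)>\log\eta\Bigr).
\]
Take $\theta^2=2^{-s}$, $J=4^s$ and let $s\to\infty$. The probability tends to
\[
\mathbb P\Bigl(\sup_{t\geq0}(W_t-t/2)>\log\eta\Bigr)=\frac1\eta.\qedhere
\]
\end{proof}

The next bound is the best that we can prove without monotonicity. It uses
the Rota--Stein inequality $\|T^*_{0,1}g\|_2\leq2\|g\|_2$ for $g\geq0$, see
\cite[Chapter~IV]{Stein}, and a dyadic splitting of Rademacher--Menshov type.

\begin{theorem}
For every probability density $f$ on $\{-1,1\}^n$ and every $\eta>0$,
\[
\eta\,\mu\bigl(T^*_{0,1}f>\eta\bigr)\leq e\bigl(1+4\lceil\log_2n\rceil\bigr).
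\]
\end{theorem}

\begin{proof}
Put $\rho_j:=1-j/n$ for $1\leq j\leq n$. If $\rho_j\leq\rho\leq\rho_j+1/n$, then
$1-\rho\leq1-\rho_j$ and $1+\rho\leq(1+1/n)(1+\rho_j)$. Comparing the kernels gives
$T_\rho f\leq eT_{\rho_j}f$. Hence $\{T^*_{0,1}f>\eta\}$ is contained in a disjoint
union $E$ of sets $E_j\subset\{T_{\rho_j}f>\eta/e\}$.

Let $X_1,\ldots,X_n$ be the Markov chain with $X_1\sim\mu$ and transition
operators $T_{\rho_{j+1}/\rho_j}$, and let $N:=\sum_j1_{E_j}(X_j)$. By
reversibility, $T_{\rho_j}f(X_j)$ is a reverse martingale of mean one. Therefore
\[
\mathbb P(N\geq1)\leq e/\eta,\qquad \mathbb EN=\mu(E).
\]
Let $I,I'$ be the left and right halves of a dyadic interval of indices,
and let $c:=\max I$. Write $E_I:=\bigcup_{i\in I}E_i$. The dual form of the
maximal inequality gives
\[
\begin{aligned}
\sum_{i\in I,\,j\in I'}\mathbb P(X_i\in E_i,\ X_j\in E_j)
&=\Bigl\langle\sum_{i\in I}T_{\rho_c/\rho_i}1_{E_i},
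\sum_{j\in I'}T_{\rho_j/\rho_c}1_{E_j}\Bigr\rangle\\
&\leq4\sqrt{\mu(E_I)\mu(E_{I'})}\leq2\mu(E_{I\cup I'}).
\end{aligned}
\]
Each pair $i<j$ occurs in exactly one such sum, and there are
$\lceil\log_2n\rceil$ dyadic scales. Thus
$\mathbb EN^2\leq(1+4\lceil\log_2n\rceil)\mu(E)$. The claim follows from
$(\mathbb EN)^2\leq\mathbb P(N\geq1)\,\mathbb EN^2$.
\end{proof}

\section{The role of AI in this note}
The proofs and the text were produced by an AI system. They have not been
checked by a proof assistant or refereed.

\end{document}
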